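\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\begin{document}

\def\N{{\mathbb N}}

\title{\bf{Automatic groups, prefix-closed normal forms, and rewriting systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
\noindent
We prove that every automatic group has, over a suitable finite generating set, an automatic structure which is prefix-closed and contains exactly one word for each element. This answers a question of Epstein, Cannon, Holt, Levy, Paterson and Thurston. The same holds for biautomatic groups and for asynchronously automatic groups, and it follows that all these groups are autostackable. The normal forms are read from a compatible system of minimal representatives, resembling one in the work of Godelle and Paris on amalgamated products, and they can be adapted to any finite family of rational subgroups. Finally, we show that Artin-Tits groups of FC type have finite complete rewriting systems.
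\end{abstract}

\noindent
{\bf AMS Subject Classification.} Primary: 20F10. Secondary: 20F65, 20F36, 68Q42.

\section{Introduction}

Let $G$ be a group. An \emph{automatic structure} on $G$ is a pair $(A,L)$, where $A$ is a finite generating set and $L \subset A^*$ is a regular language that maps onto $G$, such that the right multiplication by each generator is recognized by a synchronous finite automaton \cite{ECHLPT}. The structure has \emph{uniqueness} if each element of $G$ is represented by only one word of $L$. It is \emph{prefix-closed} if every prefix of a word of $L$ lies in $L$. When both properties hold, the words of $L$ are the branches of a spanning tree of the Cayley graph.

\bigskip\noindent
Each of the two properties is easy to obtain separately \cite[Theorems 2.5.1 and 2.5.9]{ECHLPT}. For the first, one keeps only the least word representing each element. For the second, one adds all the prefixes. Either operation may destroy the other property, and Epstein, Cannon, Holt, Levy, Paterson and Thurston asked in 1992 whether every automatic group has a structure with both (see \cite[Section 2.5]{ECHLPT} and the introduction of \cite{BHH}).

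\bigskip\noindent
A positive answer is known for several families, among them virtually abelian groups and hyperbolic groups \cite{ECHLPT}, Coxeter groups \cite{BriHow}, and Artin-Tits groups of spherical type \cite{Charn} and of large type \cite{HolRee}. The groups that have such a structure are closed under graph products \cite{HerMei1} and finite extensions \cite{ECHLPT}, and they were characterized in terms of rewriting by Gilman \cite{Gilma2} and Otto \cite{Otto}. Brittenham, Hermiller and Holt \cite{BHH} proved that they are autostackable, and that this remains true for asynchronous structures with the same two properties.

\bigskip\noindent
Our method has a parallel in the study of amalgamated products by Godelle and Paris \cite{GodPar}. They distinguish a minimal representative in each coset of a parabolic subgroup, in such a way that it stays inside any parabolic subgroup that the coset meets \cite[Theorems 4.4 and 4.11]{GodPar}. A normal form is then a product of representatives. Its truncations are again normal forms, and an element of a parabolic subgroup is written with letters of this subgroup. A general automatic group has no cosets to play this role. We use classes of words that share a long prefix, and we take the minimal word in each class. These representatives are compatible with one another, and the quotients of consecutive representatives range over a finite set, which becomes the new generating set.

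\bigskip\noindent
In Section 2 we recall what we need on automatic structures. In Section 3 we carry out the construction for any regular language whose words represent distinct elements (Theorem 3.4), and we deduce our main result.

\bigskip\noindent
{\bf Theorem 3.6.}
{\it Let $G$ be an automatic (resp. biautomatic, asynchronously automatic) group. Then $G$ has an automatic (resp. biautomatic, asynchronously automatic) structure which is prefix-closed and has uniqueness.}

\bigskip\noindent
The structure can be chosen so that finitely many given rational subgroups are generated by subsets of the generating set, and have their normal forms written over these subsets (Proposition 3.7). Moreover, the extra hypotheses disappear from the theorems of \cite{BHH} and \cite{Otto}. In particular, every asynchronously automatic group is autostackable (Corollary 3.8). This applies, for instance, to mapping class groups \cite{Moshe} and to Helly groups \cite{CCGHO}.

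\bigskip\noindent
The proof changes the generating set. It works for every symmetric generating set that contains a large enough ball, but we do not know whether the conclusion holds for an arbitrary prescribed generating set.

\bigskip\noindent
Section 4 deals with a stronger requirement, namely that the normal forms be the irreducible words of a finite complete rewriting system. Such systems are known for right-angled Artin groups \cite{HerMei1, VanWy} and for Artin-Tits groups of spherical type \cite{HerMei2}; see \cite{GraLin} for recent results on other groups. For Artin-Tits groups of FC type, Altobelli \cite{Alt} constructed regular normal forms and Dehornoy \cite{Dehor} an infinite complete system. Using a theorem of Huang and Osajda \cite{HuaOsa}, we prove the following.

\bigskip\noindent
{\bf Corollary 4.4.}
{\it Every finitely generated Artin-Tits group of FC type has a finite complete rewriting system whose left-hand sides have length at most $3$.}

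\section{Regular normal forms and automatic structures}

\subsection{Definitions and basic properties}

Let $G$ be a group. A \emph{generating alphabet} is a finite set $A$ with a map $A \to G$ whose image generates $G$ and is closed under inversion. We denote by $\overline{w}$ the element represented by $w \in A^*$, by $|w|$ the length of $w$, and by $\epsilon$ the empty word. For $t \in \N$, the prefix of $w$ of length $\min(t,|w|)$ is denoted by $w(t)$. The \emph{path} of $w$ is the set $\{\overline{w(t)} \mid t \in \N\}$. Let $d$ be the left-invariant word metric defined by $A$. Inside $d$ we write words in place of the elements they represent.

\bigskip\noindent
We fix a total order on $A$. The \emph{shortlex order} compares two words first by length, and then lexicographically. It is a well-order, and it is compatible with concatenation on both sides.

\bigskip\noindent
{\bf Definition.}
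A language $L \subset A^*$ is \emph{injective} if distinct words of $L$ represent distinct elements. It is a \emph{cross-section} if, in addition, it maps onto $G$.

\bigskip\noindent
We consider three conditions on a language $L$.
\begin{itemize}
\item[(F1)]
There exists $k$ such that $d(u(t),v(t)) \le k$ for all $t \in \N$ and all $u,v \in L$ with $d(u,v) \le 1$.
\item[(F2)]
There exists $k$ such that $d(g\,u(t),v(t)) \le k$ for all $t \in \N$, $u,v \in L$ and $g \in G$ with $d(1,g) \le 1$ and $d(g\,u,v) \le 1$.
\item[(F3)]
There exists $k$ such that the paths of $u$ and $v$ are at Hausdorff distance at most $k$ for all $u,v \in L$ with $d(u,v) \le 1$. Moreover, there exists $D: \N \to \N$ such that $d(w(s),w(t)) > r$ whenever $w \in L$, $0 \le s \le t \le |w|$ and $t-s \ge D(r)$.
\end{itemize}
The following facts are proved in \cite[Sections 2.3, 2.5, 7.2 and 7.3]{ECHLPT}. The reader may take the first three as definitions.

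\bigskip\noindent
{\bf Proposition 2.1.}
{\it Let $L \subset A^*$ be a regular language that maps onto $G$.
\begin{itemize}
\item[(1)]
$(A,L)$ is an automatic structure if and only if $L$ satisfies (F1).
\item[(2)]
$(A,L)$ is a biautomatic structure if and only if $L$ satisfies (F2).
\item[(3)]
$(A,L)$ is a boundedly asynchronous automatic structure if and only if $L$ satisfies (F3).
\item[(4)]
If $L$ satisfies (F1) or (F2), then it contains a regular cross-section. Every asynchronously automatic group has a regular cross-section that satisfies (F3).
\qed
\end{itemize}}

\bigskip\noindent
{\bf Lemma 2.2.}
{\it Let $L$ be a cross-section that satisfies one of (F1), (F2), (F3) with the constant $k$, and let $r \ge 1$ be an integer. If the bounds $1$ in this condition are replaced by $r$, then its conclusion holds with the constant $rk$.}

\bigskip\noindent
{\bf Proof.}
For (F1) and (F3), we join $\overline{u}$ to $\overline{v}$ by at most $r$ edges, and apply the condition to the words of $L$ that represent consecutive vertices. For (F2), we choose sequences $g=g_0, \dots, g_r=1$ and $g\overline{u}=y_0, \dots, y_r=\overline{v}$ whose consecutive terms are at distance at most $1$. Let $w_i \in L$ represent $g_i^{-1}y_i$. Applying (F2) to $w_i$, $w_{i+1}$ and $g_{i+1}^{-1}g_i$ gives $d(g_i\,w_i(t),g_{i+1}\,w_{i+1}(t)) \le k$. We add these inequalities.
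\qed

\subsection{Rational subsets}

{\bf Definition.}
Let $L \subset A^*$ be a regular language. A subset $Y$ of $G$ is \emph{$L$-rational} if $\{w \in L \mid \overline{w} \in Y\}$ is regular.

\bigskip\noindent
For example, if $(A,L)$ is a biautomatic structure, then the centralizer of any finite set is $L$-rational \cite{GerSho}. Note that an $L$-rational subset is $L'$-rational for every regular sublanguage $L'$ of $L$.

\bigskip\noindent
{\bf Remark.}
Let $L$ be a regular cross-section. If we replace the word that represents $1$ by $\epsilon$, then we get a regular cross-section with the same rational subsets. Each of (F1), (F2), (F3) is preserved, with a larger constant, because the new word is compared with only finitely many words. So we can always assume that $\epsilon \in L$.

\bigskip\noindent
{\bf Definition.}
Let $Y_1, \dots, Y_m$ be $L$-rational subsets, where $m \ge 0$. The \emph{type} of $w \in L$ is the set $\tau(w) = \{ i \mid \overline{w} \in Y_i\}$.

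\bigskip\noindent
{\bf Lemma 2.3.}
{\it There is a complete deterministic finite automaton that accepts $L$, such that the type of a word of $L$ depends only on the state that this word reaches.}

\bigskip\noindent
{\bf Proof.}
We take the product of complete deterministic automata for $L$ and for the $m$ languages $\{w \in L \mid \overline{w} \in Y_i\}$, with the acceptance condition of the first factor.
\qed

\section{Prefix-closed normal forms}

In Subsections 3.1 and 3.2, $L \subset A^*$ is a regular injective language that contains $\epsilon$, and $Y_1, \dots, Y_m$ are $L$-rational subsets. We fix an automaton as in Lemma 2.3. Let $Q$ be its set of states, let $q_0$ be its initial state, and set $N=|Q|$. The state reached from $q$ by reading $w$ is denoted by $q \cdot w$. Each accepting state that is reached from $q_0$ has a well-defined type.

\subsection{Minimal representatives}

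{\bf Definition.}
Let $j \ge 1$. Two words $u,v \in L$ of length at least $jN$ lie in the same \emph{$j$-class} if $u(jN)=v(jN)$ and $\tau(u)=\tau(v)$. The \emph{minimal representative} of the $j$-class of $w$ is its least word for the shortlex order. We denote it by $m_j(w)$.

\bigskip\noindent
For a type $\tau$, let $Q_\tau$ be the set of the states $q_0 \cdot u$, where $u$ is a prefix of a word of $L$ of type $\tau$. For $q \in Q_\tau$, let $c(q,\tau)$ be the least word $c$ such that $q \cdot c$ is an accepting state of type $\tau$.

\bigskip\noindent
{\bf Lemma 3.1.}
{\it Let $w \in L$ and $j \ge 1$ be such that $|w| \ge jN$.
\begin{itemize}
\item[(1)]
We have $m_j(w) = w(jN)\,c$, where $c=c(q_0 \cdot w(jN),\tau(w))$ and $|c|<N$. In particular, $jN \le |m_j(w)| < (j+1)N$.
\item[(2)]
If $\overline{w} \in Y_i$, then $\overline{m_j(w)} \in Y_i$.
\item[(3)]
If $1 \le i \le j$, then $m_i(m_j(w)) = m_i(w)$.
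\end{itemize}}

\bigskip\noindent
{\bf Proof.}
Set $q=q_0 \cdot w(jN)$. The $j$-class of $w$ consists of the words $w(jN)\,c'$ such that $q \cdot c'$ is accepting and of type $\tau(w)$. The least one is obtained for $c'=c$. While reading $c$ from $q$, the automaton does not visit any state twice, since otherwise we could shorten $c$ by removing a loop. Hence $|c|+1 \le N$. This proves (1).

\bigskip\noindent
The words $w$ and $m_j(w)$ have the same type, which gives (2). They also have the same prefix of length $jN$, hence the same prefix of length $iN$. So they lie in the same $i$-class, and (3) follows.
\qed

\bigskip\noindent
{\bf Definition.}
The \emph{depth} of a nonempty word $w \in L$ is $n(w) = \max(1, \lfloor |w|/N \rfloor)$. If $n=n(w)$, then the \emph{chain} of $w$ is the sequence of words of $L$
\[
(v_0, v_1, \dots, v_{n-1}, v_n) = (\epsilon,\ m_1(w),\ \dots,\ m_{n-1}(w),\ w)\,.
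\]
The empty word has depth $0$, and its chain is $(\epsilon)$.

\bigskip\noindent
{\bf Lemma 3.2.}
{\it Let $(v_0, \dots, v_n)$ be the chain of $w \in L$, and let $0 \le j \le n$. Then $v_j$ has depth $j$, and its chain is $(v_0, \dots, v_j)$.}

\bigskip\noindent
{\bf Proof.}
The cases $j=0$ and $j=n$ hold by definition. Let $1 \le j < n$. By Lemma 3.1\,(1), the word $v_j=m_j(w)$ has depth $j$. So its chain is $(\epsilon, m_1(v_j), \dots, m_{j-1}(v_j), v_j)$. By Lemma 3.1\,(3), we have $m_i(v_j)=m_i(w)=v_i$ for $1 \le i<j$.
\qed

\subsection{The normal forms}

{\bf Definition.}
Let $(v_0, \dots, v_n)$ be the chain of $w \in L$. For $1 \le j \le n$ we set
\[
s_j = \overline{v_{j-1}}^{\,-1}\, \overline{v_j} \in G\,.
\]
We view the sequence $(s_1, \dots, s_n)$ as a word $\kappa(w)$ whose letters are elements of $G$. We set $K=\{\kappa(w) \mid w \in L\}$, and we denote by $S \subset G$ the set of the letters that occur in the words of $K$.

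\bigskip\noindent
The words $v_{j-1}$ and $v_j$ have different depths and $L$ is injective, thus $1 \not\in S$.

\bigskip\noindent
{\bf Proposition 3.3.}
{\it Every $s \in S$ satisfies $d(1,s)<3N$, so that $S$ is finite, and $K$ is a regular subset of $S^*$.}

\bigskip\noindent
{\bf Proof.}
Let $w \in L$ be a nonempty word of type $\tau$ and of depth $n$. We cut it as $w=u_1 \cdots u_n$, with $|u_j|=N$ for $j<n$. Then $1 \le |u_1| < 2N$ if $n=1$, and $N \le |u_n| < 2N$ if $n \ge 2$. Conversely, any factorization with these lengths is the one just described. Set $c_0=c_n=\epsilon$, and $c_j = c(q_0 \cdot u_1 \cdots u_j,\tau)$ for $1 \le j<n$. By Lemma 3.1\,(1), we have $v_j=u_1 \cdots u_j c_j$ for $0 \le j \le n$. Therefore,
\begin{equation}
s_j = \overline{c_{j-1}}^{\,-1}\ \overline{u_j}\ \overline{c_j} \qquad \text{for } 1 \le j \le n\,. \tag{$*$}
\end{equation}
If $j<n$, then the three words have total length less than $N+N+N$. If $j=n$, then their total length is less than $N+2N$. This proves the first assertion.

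\bigskip\noindent
Now we fix a type $\tau$, and we write $\gamma_q = \overline{c(q,\tau)}$ for $q \in Q_\tau$. We define a non-deterministic finite automaton whose states are the elements of $Q_\tau$, a new initial state $\iota$, and a new final state $\varphi$. Its transitions are labelled by elements of $G$, as follows.
\begin{itemize}
\item[(a)]
For each $u \in L$ of type $\tau$ with $1 \le |u|<2N$, there is a transition from $\iota$ to $\varphi$ labelled by $\overline{u}$.
\item[(b)]
For each $u \in A^N$ such that $q=q_0 \cdot u$ lies in $Q_\tau$, there is a transition from $\iota$ to $q$ labelled by $\overline{u}\,\gamma_q$.
\item[(c)]
For each $q \in Q_\tau$ and each $u \in A^N$ such that $q'=q \cdot u$ lies in $Q_\tau$, there is a transition from $q$ to $q'$ labelled by $\gamma_q^{-1}\,\overline{u}\,\gamma_{q'}$.
\item[(d)]
For each $q \in Q_\tau$ and each $u \in A^*$ such that $N \le |u|<2N$ and $q \cdot u$ is accepting of type $\tau$, there is a transition from $q$ to $\varphi$ labelled by $\gamma_q^{-1}\,\overline{u}$.
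\end{itemize}
Concatenating the words $u$ along a path from $\iota$ to $\varphi$ gives a nonempty word $w \in L$ of type $\tau$, cut as above, and every such word is obtained in this way. By ($*$), the label of the path is $\kappa(w)$. So this automaton accepts exactly the words $\kappa(w)$ with $w \neq \epsilon$ and $\tau(w)=\tau$. The language $K$ is the union of $\{\epsilon\}$ and of these finitely many regular languages.
\qed

\bigskip\noindent
{\bf Theorem 3.4.}
{\it The regular language $K \subset S^*$ has the following properties.
\begin{itemize}
\item[(a)]
We have $\overline{\kappa(w)} = \overline{w}$ for all $w \in L$. The language $K$ is injective, and it represents the same elements of $G$ as $L$.
\item[(b)]
$K$ is prefix-closed.
\item[(c)]
We have $d(\kappa(w)(j), w(jN)) < N$ for all $w \in L$ and all $j \in \N$.
\item[(d)]
If $w \in L$ and $\overline{w} \in Y_i$, then every nonempty prefix of $\kappa(w)$ represents an element of $Y_i$.
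\end{itemize}}

\bigskip\noindent
{\bf Proof.}
Let $(v_0, \dots, v_n)$ be the chain of $w$. For $0 \le j \le n$, the prefix $\kappa(w)(j)$ represents $s_1 \cdots s_j=\overline{v_j}$. Taking $j=n$ gives $\over{}{\kappa(w)}=\overline{w}$. If $\kappa(u)$ and $\kappa(w)$ represent the same element, then so do $u$ and $w$, hence $u=w$. This proves (a). By Lemma 3.2, we have $\kappa(w)(j)=\kappa(v_j)$ for $0 \le j \le n$, which proves (b). Property (d) follows from Lemma 3.1\,(2).

\bigskip\noindent
It remains to prove (c). The case $j=0$ is trivial. If $1 \le j<n$, then $v_j=w(jN)\,c$ with $|c|<N$, by Lemma 3.1\,(1). If $j \ge n$, then $\kappa(w)(j)$ represents $\overline{w}$. Since $|w|<(n+1)N$, the word $w$ is obtained from $w(jN)$ by appending fewer than $N$ letters.
\qed

\bigskip\noindent
{\bf Remark.}
The bound on $c(q,\tau)$ is the classical observation behind \cite[Theorem 2.5.9]{ECHLPT}. What makes the construction work is that the completion does not alter the earlier blocks (Lemma 3.1\,(3)), so that the errors do not accumulate along a chain. Inverses are used in ($*$), where each letter undoes the previous completion.

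\bigskip\noindent
Theorem 3.4 does not require any fellow traveller condition. So it applies to the groups with a regular cross-section studied in \cite{Gilma1}, and to transversals. Recall that a \emph{Schreier transversal} of a subgroup $H$ is a prefix-closed language that contains exactly one word for each right coset of $H$.

\bigskip\noindent
{\bf Corollary 3.5.}
{\it \begin{itemize}
\item[(1)]
If $G$ has a regular cross-section, then it has a prefix-closed regular cross-section over some generating alphabet.
\item[(2)]
Let $H$ be a subgroup of $G$. If some regular language contains exactly one word for each right coset of $H$, then $H$ has a regular Schreier transversal over some generating alphabet.
\end{itemize}}

\bigskip\noindent
{\bf Proof.}
Part (1) is the case $H=\{1\}$ of Part (2). For (2), we replace the word attached to the coset $H$ by $\epsilon$. The resulting language is regular and injective, and we apply Theorem 3.4 to it with $m=0$. The alphabet is the union of $S$, $S^{-1}$ and the image of $A$.
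\qed

\subsection{Automatic structures}

{\bf Theorem 3.6.}
{\it Let $G$ be an automatic (resp. biautomatic, asynchronously automatic) group. Then $G$ has an automatic (resp. biautomatic, asynchronously automatic) structure which is prefix-closed and has uniqueness.}

\bigskip\noindent
{\bf Proof.}
By Proposition 2.1 and the remark in Subsection 2.2, there is a regular cross-section $L \subset A^*$ that contains $\epsilon$ and satisfies (F1) (resp. (F2), (F3)) with some constant $k$. We choose any finite family of $L$-rational subsets, possibly empty, and we take $N$, $S$ and $K$ as above. Let $T$ be any finite subset of $G$ that contains $S$ and is closed under inversion. By Proposition 3.3 and Theorem 3.4, $T$ generates $G$, and $K$ is a prefix-closed regular cross-section over $T$. We have to show that $K$ satisfies the same condition as $L$, for the word metric $d_T$ defined by $T$. We choose an integer $\lambda \ge 1$ such that $d \le \lambda\, d_T$ and $d_T \le \lambda\, d$.

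\bigskip\noindent
Assume that $L$ satisfies (F2). Let $u,v \in L$ and $g \in G$ be such that $d_T(1,g) \le 1$ and $d_T(g\,\kappa(u),\kappa(v)) \le 1$. Then $d(1,g) \le \lambda$ and $d(g\,u,v) \le \lambda$. By Lemma 2.2, we have $d(g\,u(jN),v(jN)) \le \lambda k$ for all $j$. By Theorem 3.4\,(c), it follows that
\[
d_T\big(g\,\kappa(u)(j),\ \kappa(v)(j)\big) \le \lambda(\lambda k+2N) \qquad \text{for all } j \in \N\,.
\]
So $K$ satisfies (F2). The same argument with $g=1$ treats (F1).

\bigskip\noindent
Assume now that $L$ satisfies (F3). For $w \in L$ and $t \in \N$, we have $d(w(t),w(jN))<N$, where $j=\lfloor t/N \rfloor$. Together with Theorem 3.4\,(c), this shows that the paths of $w$ and of $\kappa(w)$ are at Hausdorff distance at most $2N$ for $d$. By Lemma 2.2, if $d_T(\kappa(u),\kappa(v)) \le 1$, then the paths of $\kappa(u)$ and of $\kappa(v)$ are at Hausdorff distance at most $\lambda(\lambda k+4N)$ for $d_T$.

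\bigskip\noindent
Finally, let $r \in \N$, and let $0 \le i \le j \le |\kappa(w)|$ be such that $j-i \ge \max(2,D(\lambda r+2N))$. The depth of $w$ is at least $2$ and at least $j$, thus $jN \le |w|$. Hence $d(w(iN),w(jN))>\lambda r+2N$. By Theorem 3.4\,(c), we get $d(\kappa(w)(i),\kappa(w)(j))>\lambda r$, and therefore $d_T(\kappa(w)(i),\kappa(w)(j))>r$. So $K$ satisfies (F3).
\qed

\bigskip\noindent
By Proposition 3.3, we can take for $T$ any finite symmetric set that contains the elements $g \neq 1$ with $d(1,g)<3N$. The next result shows that, for a suitable choice of $K$, given rational subgroups behave like the standard parabolic subgroups in \cite[Theorem 4.15]{GodPar}.

\bigskip\noindent
{\bf Proposition 3.7.}
{\it Let $(A,L)$ be an automatic (resp. biautomatic) structure on $G$, and let $H_1, \dots, H_m$ be $L$-rational subgroups. There is a prefix-closed automatic (resp. biautomatic) structure with uniqueness $(T,K)$ on $G$ with the following property. If $H$ is the intersection of some of the $H_i$, then $T \cap H$ generates $H$, and $(T \cap H,\ K \cap (T \cap H)^*)$ is a prefix-closed automatic (resp. biautomatic) structure with uniqueness on $H$.}

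\bigskip\noindent
{\bf Proof.}
We replace $L$ by a regular cross-section contained in it, and we arrange that $\epsilon \in L$. The $H_i$ remain rational. We follow the proof of Theorem 3.6 with $Y_i=H_i$. Let $w \in L$ represent an element of $H$. By Theorem 3.4\,(d), all the prefixes of $\kappa(w)$ represent elements of $H$, thus all its letters lie in $H$. So $T \cap H$ generates $H$, and $K \cap (T \cap H)^*$ is a prefix-closed regular cross-section of $H$. It satisfies (F1) (resp. (F2)), because the elements of $H$ in a ball of $G$ are finite in number, hence have bounded length over $T \cap H$.
\qed

\bigskip\noindent
A \emph{prefix-rewriting system} for $G$ is a set $R \subset A^* \times A^*$ of defining relations for $G$ as a monoid, which are only applied at the beginning of a word, in the form $uz \to vz$ with $(u,v) \in R$. It is \emph{convergent} if there is no infinite sequence of such steps and each element of $G$ is represented by exactly one irreducible word. It is \emph{bounded} if the two sides of each rule differ only in suffixes of uniformly bounded length. By \cite{BHH}, a group is \emph{autostackable} if and only if it has a bounded convergent prefix-rewriting system whose set of rules is synchronously regular.

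\bigskip\noindent
{\bf Corollary 3.8.}
{\it \begin{itemize}
\item[(1)]
Every asynchronously automatic group is autostackable. In particular, every automatic group is autostackable.
\item[(2)]
A group is automatic if and only if it has, over some finite monoid generating set, a synchronously regular convergent prefix-rewriting system in which each right-hand side is irreducible and each left-hand side is irreducible for the other rules.
\end{itemize}}

\bigskip\noindent
{\bf Proof.}
By \cite{BHH}, a group that has a prefix-closed asynchronously automatic structure with uniqueness is autostackable. By \cite[Corollary 5.3]{Otto}, a group has a prefix-closed automatic structure with uniqueness over a given monoid generating set if and only if it has a system as in (2) over this set. Both statements now follow from Theorem 3.6.
\qed

\section{Artin-Tits groups of FC type}

The representatives of Section 3 need not lie on geodesics, and a suffix of a word of $K$ need not lie in $K$. In this section we treat a case where the first letter of the normal form can be chosen on a geodesic, in such a way that being a normal form is tested on factors of length $3$.

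\subsection{Helly Cayley graphs}

{\bf Definition.}
A connected graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. We denote by $B(x,r)$ the ball of center $x$ and radius $r \in \N$. Note that $B(x,r)$ meets $B(y,r')$ if and only if $d(x,y) \le r+r'$.

\bigskip\noindent
In this subsection, $A \subset G \setminus \{1\}$ is a finite generating set, closed under inversion, whose Cayley graph is Helly. For $a \in A$ we set $\nu(a)=|B(1,1) \cap B(a,1)|$, and we order $A$ in such a way that $a<b$ whenever $\nu(a)>\nu(b)$. A word is \emph{normal} if it is the least word, for the shortlex order, that represents its element. Normal words are geodesic, and their factors are normal. The first letter of the normal word for $g \neq 1$ is the least $a \in A$ such that $d(a,g)=d(1,g)-1$.

\bigskip\noindent
Let $x \neq y$ be elements of $G$. The \emph{successor of $x$ towards $y$} is the element $xa$, where $a$ is the first letter of the normal word for $x^{-1}y$. The existence of a vertex as in the next lemma is the classical dismantlability of Helly graphs \cite{BanPes}, and related arguments underlie the normal clique-paths of \cite{CCGHO}. The point here is that our order on $A$ selects such a vertex.

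\bigskip\noindent
{\bf Lemma 4.1.}
{\it Let $x'$ be the successor of $x$ towards $y$, and set $U=B(x,1) \cap B(y,d(x,y))$. Then $U \subset B(x',1)$.}

\bigskip\noindent
{\bf Proof.}
Set $n=d(x,y)$ and $x'=xa$. If $b \in A$ satisfies $d(xb,y)=n-1$, then
\[
B(x,1) \cap B(xb,1) \subset U\,,
\]
and the left-hand side has $\nu(b)$ elements. The balls $B(u,1)$, for $u \in U$, all contain $x$, and each of them meets $B(y,n-1)$. So they have a common vertex $z$ in $B(y,n-1)$. Since $x \in U$, we have $z=xb_0$ with $b_0 \in A$ and $d(xb_0,y)=n-1$. For $b=b_0$ the above inclusion is an equality, thus $\nu(b_0)=|U|$. Since $a \le b_0$, we have $\nu(a) \ge |U|$. Hence the inclusion is also an equality for $b=a$.
\qed

\bigskip\noindent
We fix $y \in G$, and for $x,z \in G$ we set $e_x(z)=d(z,x)+d(x,y)-d(z,y)$. This is a non-negative integer.

\bigskip\noindent
{\bf Lemma 4.2.}
{\it Let $x'$ be the successor of $x$ towards $y$. Then $e_{x'}(z) \le \max(0,e_x(z)-1)$ for all $z \in G$.}

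\bigskip\noindent
{\bf Proof.}
Set $n=d(x,y)$. Since $d(x',y)=n-1$ and $d(z,x') \le d(z,x)+1$, we always have $e_{x'}(z) \le e_x(z)$. Assume that $e_x(z) \ge 1$. Then $z \neq x$ and $d(z,y) \le (d(z,x)-1)+n$. So the three balls $B(x,1)$, $B(y,n)$ and $B(z,d(z,x)-1)$ intersect pairwise, and they have a common vertex $u$. By Lemma 4.1, we have $d(u,x') \le 1$, thus $d(z,x') \le d(z,x)$. It follows that $e_{x'}(z) \le e_x(z)-1$.
\qed

\subsection{Rewriting systems}

Recall that a \emph{finite complete rewriting system} for $G$ is a finite monoid presentation of $G$ whose relations are oriented in such a way that the resulting reduction of words is Noetherian and confluent.

\bigskip\noindent
{\bf Theorem 4.3.}
{\it Assume that the Cayley graph of $(G,A)$ is Helly, and order $A$ as above. Then a word is normal if and only if all its factors of length at most $3$ are normal. The rules that replace each non-normal word of length $2$ or $3$ by the normal word for the same element form a finite complete rewriting system for $G$.}

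\bigskip\noindent
{\bf Proof.}
Let $w=a_1 \cdots a_k$ be a word whose factors of length at most $3$ are normal. We show by induction on $k$ that $w$ is normal. We can assume that $k \ge 4$, and that $a_2 \cdots a_k$ is normal. Set $x_i=a_1 \cdots a_i \in G$ and $y=x_k$. Then $x_2$ is the successor of $x_1$ towards $y$, and $x_3$ is the successor of $x_2$ towards $y$. By Lemma 4.2, if $e_{x_1}(z) \le 2$, then $e_{x_3}(z)=0$, that is,
\begin{equation}
d(z,y)=d(z,x_3)+k-3\,. \tag{$**$}
\end{equation}
We have $e_{x_1}(1) \le 2\,d(1,x_1)=2$, and $d(1,x_3)=3$ because $a_1a_2a_3$ is normal. By ($**$), we get $d(1,y)=k$. So $w$ is geodesic.

\bigskip\noindent
Let $a$ be the first letter of the normal word for $y$. Then $a \le a_1$. We have $d(a,y)=d(x_1,y)=k-1$, thus $e_{x_1}(a)=d(a,x_1) \le 2$. By ($**$), we get $d(a,x_3)=2$. So $a$ is the first letter of a geodesic word for $x_3$, and $a_1 \le a$ since $a_1a_2a_3$ is normal. Hence $a=a_1$. As $a_2 \cdots a_k$ is normal, so is $w$.

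\bigskip\noindent
Each rule decreases words for the shortlex order, so the reduction is Noetherian. By the above, the irreducible words are the normal words. Therefore, two words that represent the same element of $G$ reduce to the same irreducible word. This shows that the reduction is confluent and that the rules present $G$.
\qed

\bigskip\noindent
An Artin-Tits group $G$ with standard generating set $X$ is of \emph{FC type} if every subset of $X$ that contains no pair with infinite label generates a parabolic subgroup of spherical type.

\bigskip\noindent
{\bf Corollary 4.4.}
{\it Every finitely generated Artin-Tits group of FC type has a finite complete rewriting system whose left-hand sides have length at most $3$.}

\bigskip\noindent
{\bf Proof.}
The vertex set of the universal cover of the Salvetti complex of $G$ is $G$ itself. We join two distinct vertices by an edge if they lie in a common cell. By \cite{HuaOsa}, the graph obtained in this way is Helly. It is locally finite and invariant under left multiplication, so it is the Cayley graph of $G$ for the finite set of the neighbors of $1$. We apply Theorem 4.3.
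\qed

\begin{thebibliography}{99}

\small

\bibitem{Alt}
{\bf J.\,A. Altobelli.}
{\it The word problem for Artin groups of FC type.}
J. Pure Appl. Algebra {\bf 129} (1998), 1--22.

\bibitem{BanPes}
{\bf H.-J. Bandelt, E. Pesch.}
{\it Dismantling absolute retracts of reflexive graphs.}
European J. Combin. {\bf 10} (1989), 211--220.

\bibitem{BriHow}
{\bf B. Brink, R.\,B. Howlett.}
{\it A finiteness property and an automatic structure for Coxeter groups.}
Math. Ann. {\bf 296} (1993), 179--190.

\bibitem{BHH}
{\bf M. Brittenham, S. Hermiller, D. Holt.}
{\it Algorithms and topology of Cayley graphs for groups.}
J. Algebra {\bf 415} (2014), 112--136. arXiv: 1307.4981.

\bibitem{CCGHO}
{\bf J. Chalopin, V. Chepoi, A. Genevois, H. Hirai, D. Osajda.}
{\it Helly groups.}
Geom. Topol. {\bf 29} (2025), 1--70. arXiv: 2002.06895.

\bibitem{Charn}
{\bf R. Charney.}
{\it Artin groups of finite type are biautomatic.}
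Math. Ann. {\bf 292} (1992), 671--683.

\bibitem{Dehor}
{\bf P. Dehornoy.}
{\it Multifraction reduction I: the 3-Ore case and Artin-Tits groups of type FC.}
J. Comb. Algebra {\bf 1} (2017), 185--228.

\bibitem{ECHLPT}
{\bf D.\,B.\,A. Epstein, J.\,W. Cannon, D.\,F. Holt, S.\,V.\,F. Levy, M.\,S. Paterson, W.\,P. Thurston.}
{\it Word processing in groups.}
Jones and Bartlett Publishers, Boston, MA, 1992.

\bibitem{GerSho}
{\bf S.\,M. Gersten, H.\,B. Short.}
{\it Rational subgroups of biautomatic groups.}
Ann. of Math. (2) {\bf 134} (1991), 125--158.

\bibitem{Gilma1}
{\bf R.\,H. Gilman.}
{\it Groups with a rational cross-section.}
Combinatorial group theory and topology, 175--183, Ann. of Math. Stud., 111, Princeton Univ. Press, Princeton, NJ, 1987.

\bibitem{Gilma2}
{\bf R.\,H. Gilman.}
{\it Automatic groups and string rewriting.}
Term rewriting (Font Romeux, 1993), 127--134, Lecture Notes in Comput. Sci., 909, Springer, Berlin, 1995.

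\bibitem{GodPar}
{\bf E. Godelle, L. Paris.}
{\it PreGarside monoids and groups, parabolicity, amalgamation, and FC property.}
arXiv: 1204.5672.

\bibitem{GraLin}
{\bf R.\,D. Gray, M. Linton.}
{\it Finite complete rewriting systems for graphs of free groups with applications to free-by-cyclic, one-relator, and three-manifold groups.}
Preprint, arXiv: 2607.07496.

\bibitem{HerMei1}
{\bf S. Hermiller, J. Meier.}
{\it Algorithms and geometry for graph products of groups.}
J. Algebra {\bf 171} (1995), 230--257.

\bibitem{HerMei2}
{\bf S. Hermiller, J. Meier.}
{\it Artin groups, rewriting systems and three-manifolds.}
J. Pure Appl. Algebra {\bf 136} (1999), 141--156.

\bibitem{HolRee}
{\bf D.\,F. Holt, S. Rees.}
{\it Artin groups of large type are shortlex automatic with regular geodesics.}
Proc. London Math. Soc. (3) {\bf 104} (2012), 486--512.

\bibitem{HuaOsa}
{\bf J. Huang, D. Osajda.}
{\it Helly meets Garside and Artin.}
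Invent. Math. {\bf 225} (2021), 395--426. arXiv: 1904.09060.

\bibitem{Moshe}
{\bf L. Mosher.}
{\it Mapping class groups are automatic.}
Ann. of Math. (2) {\bf 142} (1995), 303--384.

\bibitem{Otto}
{\bf F. Otto.}
{\it On s-regular prefix-rewriting systems and automatic structures.}
Computing and combinatorics (Tokyo, 1999), 422--431, Lecture Notes in Comput. Sci., 1627, Springer, Berlin, 1999.

\bibitem{VanWy}
{\bf L. VanWyk.}
{\it Graph groups are biautomatic.}
J. Pure Appl. Algebra {\bf 94} (1994), 341--352.

\end{thebibliography}
\end{document}
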